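\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Resonant decay and robust revivals of quantum many-body scars in the disordered PXP model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of short PXP chains in random on-site fields of strength $W$ suggest that scarred eigenstates are fragile while revivals are robust. We prove statements of both kinds for arbitrarily long rings. At any fixed time, the averaged fidelity per site of a density wave drops by at most $O(W^2)$, and the fidelity is Gaussian at small $W$ under a condition on the clean chain alone. If the fields respect the blockade, then for every $W>0$ all eigenstates almost surely have maximal Schmidt rank. If they do not, they couple the exact Lin--Motrunich scar resonantly to frozen defects. With high probability, the scar then loses fidelity quadratically in time, its overlap with every eigenstate is bounded away from one however small $W$ is, and no stationary state resembles it over distances of order $W^{-2/3}$. Local observables nevertheless keep their scarred values for a time of order $W^{-2/3}$ under every local perturbation, and we show that this exponent is the best possible for general chains.
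\end{abstract}

\maketitle

\section{Introduction}

An isolated many-body system usually acts as a heat bath for its own parts, so that local measurements end up agreeing with statistical mechanics. The eigenstate thermalization hypothesis accounts for this by asserting that individual eigenstates already look thermal~\cite{deutsch,srednicki}.

Rydberg atom chains provide an exception. Density waves prepared in them keep reviving~\cite{bernien}, an effect attributed to atypical eigenstates of the PXP model known as quantum many-body scars~\cite{turner}. A few scars of this model are known exactly, as matrix product states~\cite{LM,IM}.

The response of scars to perturbations has mostly been studied numerically. Chioquetta and Drumond~\cite{CD} added random fields of strength $W$ to chains of up to 18 sites. They found that the low entanglement of the scars is lost at very small $W$, while the revivals persist, with a height well fitted by a Gaussian in $W$. They also found that a spin flip which violates the blockade freezes part of the chain. A similar contrast between eigenstates and dynamics appears in Ref.~\cite{MVM}. Finite-size studies suggest that the exact scars eventually disappear under perturbations~\cite{LCM,surace}, and a scar in a random circuit has been shown to be unstable to changes of the initial state~\cite{CF}.

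The rigorous results that we know for Hamiltonians bound the lifetime from below. In one dimension, Lin, Chandran and Motrunich~\cite{LCM} obtained a lifetime $W^{-1/2}$ for arbitrary local perturbations. Cai, Tong and Preskill~\cite{CTP} obtained $W^{-2/3}$, with high probability, for independent errors of zero mean. They also bounded the loss of fidelity on $N$ sites while $NW^2t^2$ is of order one or less. Mao, Sun and You~\cite{mao} reported a lifetime $W^{-1}$ for towers with a restricted spectrum-generating algebra. To our knowledge, it has not been proved that a weak perturbation actually removes a scar of the PXP chain.

In this article we treat the two disordered Hamiltonians of Ref.~\cite{CD} analytically. On the side of robustness, we control the averaged fidelity with no restriction on $NW^2$ (Theorem~\ref{thm:gauss}). We also prove the lifetime $W^{-2/3}$ for the exact scar under every local perturbation (Theorem~\ref{thm:life}), and show that the exponent cannot be improved in general. On the side of fragility, we prove that blockade-preserving disorder gives every eigenstate maximal Schmidt rank (Theorem~\ref{thm:rank}). Our main result is that unprojected disorder destroys the exact scar at arbitrarily small $W$ (Theorem~\ref{thm:res}). The cause is a frozen defect that can be inserted into the scar at exactly zero energy.

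Section~\ref{sec:model} recalls the model and its exact scar. Section~\ref{sec:dis} treats the fidelity and the entanglement in the presence of disorder. Section~\ref{sec:def} constructs the states with defects and bounds their lifetime, and Sec.~\ref{sec:res} shows how the disorder creates them. Section~\ref{sec:con} concludes.

\section{The PXP model}\label{sec:model}

On a ring of $N$ spins the model is
\begin{equation}
H_0=\sum_{i=1}^N P_{i-1}X_iP_{i+1},
\end{equation}
with $P=\ket\circ\bra\circ$ and Pauli matrices $X,Y,Z$, where $Z\ket\bullet=\ket\bullet$. On an open chain, projectors that fall outside the chain are omitted. Configurations without two adjacent $\bullet$ span the invariant constrained subspace. For an open chain of $n$ sites its dimension $d_n$ obeys $d_0=1$, $d_1=2$ and $d_{n+1}=d_n+d_{n-1}$.

We consider the product states $\ket{\mathbb Z_2}=\ket{\bullet\circ\bullet\circ\cdots}$, $\ket{\mathbb Z_3}=\ket{\bullet\circ\circ\bullet\circ\circ\cdots}$ and $\ket0=\ket{\circ\circ\cdots}$, and the exact scar of Lin and Motrunich~\cite{LM}, whose construction we recall. Group the sites into $L=N/2\ge4$ cells $(2j-1,2j)$. With auxiliary Pauli matrices $\tau^{x,y,z}$, set
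\begin{equation}
A^{\circ\circ}=\frac{-i\tau^y}{\sqrt3},\qquad
A^{\circ\bullet}=\frac{\tau^z+1}{\sqrt6},\qquad
A^{\bullet\circ}=\frac{\tau^z-1}{\sqrt6},\qquad A^{\bullet\bullet}=0 .
\end{equation}
For a $2\times2$ matrix $B$, define on $n$ cells
\begin{equation}
\ket B_n=\sum_s\tr(BA^{s_1}\cdots A^{s_n})\ket{s_1\cdots s_n}.
\end{equation}
This state is constrained because $A^{\circ\bullet}A^{\bullet\circ}=0$. The amplitude of $H_0\ket B_n$ on an allowed configuration is therefore the sum of the amplitudes of $\ket B_n$ over all single flips. With $K=\tau^x/\sqrt2$ we have $[K,A^{\circ\circ}]=A^{\circ\bullet}+A^{\bullet\circ}$ and $[K,A^{\circ\bullet}]=[K,A^{\bullet\circ}]=A^{\circ\circ}$. The sum telescopes, and on an open chain
\begin{equation}\label{eq:edge}
H_0\ket B_n=\ket{[B,K]}_n .
\end{equation}
The same computation on the ring shows that the scar $\ket\Gamma=\mathcal Z_L^{-1/2}\ket{1}_L$ satisfies $H_0\ket\Gamma=0$.

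The transfer map $\mathcal E(M)=\sum_sA^sMA^{s\dagger}$ has eigenvalues $1,-\frac13,\frac13,\frac13$ on $1,\tau^x,\tau^y,\tau^z$. The normalization is thus $\mathcal Z_L=1+(-3)^{-L}+2\cdot3^{-L}$. Below, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $N$, $W$ or $t$ unless we say so.

We use two standard facts. The first is clustering~\cite{FNW}. Since $\mathcal E^r$ is within $3^{-r}$ of a rank-one projector, operators on two arcs separated on both sides by at least $r$ cells satisfy
\begin{equation}\label{eq:cluster}
|\langle O_1O_2\rangle_\Gamma-\langle O_1\rangle_\Gamma\langle O_2\rangle_\Gamma|\le C\|O_1\|\|O_2\|\,3^{-r}.
\end{equation}
In particular, a sum of $n$ local terms of norm at most $W$, one per site, has variance at most $CnW^2$.

The second is the Lieb--Robinson bound~\cite{LR,NS}, combined with Duhamel's formula. For a Hamiltonian whose terms have bounded range and norm, there is a velocity $v$ with the following property. Let $O$ act on an arc, and delete any terms of norm at most $w$ at distance at least $r$ from that arc. Then the Heisenberg operator $O(t)$ changes in norm by at most
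\begin{equation}\label{eq:LR}
Cw\|O\|\,t\,e^{vt-r}.
\end{equation}

\section{Disordered Hamiltonian}\label{sec:dis}

Let $V_i=h^i_XX_i+h^i_YY_i+h^i_ZZ_i$, with all fields independent and uniform in $[-W/2,W/2]$, and $0<W\le1$. The two Hamiltonians of Ref.~\cite{CD} are
\begin{equation}
H=H_0+V,\quad V=\sum_iV_i,\qquad\qquad H_c=H_0+\sum_iP_{i-1}V_iP_{i+1}.
\end{equation}
The second preserves the constrained subspace, and its eigenstates are always taken there.

We begin with the revivals. Let $F_W(t)=|\braket{\psi(0)|\psi(t)}|^2$, and let $\E$ denote the disorder average. The fidelity generally decays exponentially with $N$, so we also define the fidelity per site
\begin{equation}
\mathcal F(W)=\limsup_{N\to\infty}\,[\E F_W(t)]^{1/N},
\end{equation}
where $N$ runs over multiples of the period of the initial state.

\begin{theorem}\label{thm:gauss}
Take either Hamiltonian and one of the states $\ket{\mathbb Z_2}$, $\ket{\mathbb Z_3}$, $\ket0$, $\ket\Gamma$. Fix a time $t$ with $\mathcal F(0)>0$. There is $W_0>0$ such that the following holds for $W\le W_0$. Here $W_0$ and all constants depend on $t$ but not on $N$.

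(a) $\mathcal F(W)\ge\mathcal F(0)\,e^{-CW^2}$.

(b) If the clean chain satisfies $\limsup_NF_0(t)/\mathcal F(0)^N<4$, then as $N\to\infty$, uniformly in $W$,
\begin{equation}\label{eq:gauss}
\E F_W(t)=F_0(t)\,e^{-N\beta(W)}\,[1+O(e^{-cN})],\qquad \beta(W)=b(t)W^2+O(W^4),
\end{equation}
where $\beta$ is real analytic and independent of $N$.
\end{theorem}

\begin{proof}
We construct a continuous-time version of the transfer matrix used for Loschmidt amplitudes in Ref.~\cite{AS}. Cut the ring into $L$ cells of $p$ sites, with $p=3$ for $\ket{\mathbb Z_3}$ and $p=2$ otherwise. Either Hamiltonian has the form
\[
\sum_jD_j+\sum_j\sum_{\alpha=1,2}u_j^\alpha w_{j+1}^\alpha ,
\]
where operators with index $j$ act on cell $j$ and are affine in the fields $h_j$ of that cell. The label $\alpha$ distinguishes the terms centered on the two sides of a cell boundary.

Expand the evolution in the absolutely convergent Dyson series in the second sum. Each term assigns to the bond $(j,j+1)$ a finite list $x_j$ of increasing times in $[0,t]$, each with a label $\alpha$. Let $\mathcal X$ be the set of such lists, with Lebesgue measure on the times. The lists of length $|x|=n$ have total measure $(2t)^n/n!$. Let $U_h(x,y)$ be the evolution of one cell under $D$, with $w^\alpha$ inserted at the times in $x$ and $-iu^\alpha$ at the times in $y$. The evolution operator is then
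\[
\int_{\mathcal X^L}dx_1\cdots dx_L\;\bigotimes_jU_{h_j}(x_{j-1},x_j).
\]
For a product of cell states $\ket\varphi$, put $T_h(x,y)=\bra\varphi U_h(x,y)\ket\varphi$. For $\ket\Gamma$, use the matrix-valued kernel $\sum_{s,s'}\bra sU_h(x,y)\ket{s'}\,\overline{A^s}\otimes A^{s'}$. For complex fields of modulus at most one, the kernel is bounded by $e^{Ct}C^{|x|+|y|}$, which is square integrable. Hence $T_h$ is a Hilbert--Schmidt operator, analytic in $h$, and the return amplitude is $\tr(T_{h_1}\cdots T_{h_L})$. For $\ket\Gamma$ there is also a factor $\mathcal Z_L^{-1}=1+O(3^{-L})$, which affects none of the claims.

Write $h=W\xi$, with $\xi$ uniform in $[-\frac12,\frac12]^{3p}$. By independence, the averaged amplitude is $\tr\mathcal S(W)^L$ and the averaged fidelity is $\tr\mathcal T(W)^L$, where
\[
\mathcal S(W)=\E\,T_{W\xi},\qquad \mathcal T(W)=\E\big[T_{W\xi}\otimes\overline{T_{\overline W\xi}}\big].
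\]
Both families are Hilbert--Schmidt, analytic and even in $W$.

Let $S$ be a Hilbert--Schmidt operator with spectral radius $r(S)>0$. Lidskii's theorem~\cite{simon} gives $\tr S^L=\sum_k\lambda_k^L$ for $L\ge2$, with $\sum_k|\lambda_k|^2<\infty$. Suppose that $m$ eigenvalues, counted with algebraic multiplicity, have modulus $r(S)$. Their phases return simultaneously and arbitrarily close to one, so
\begin{equation}\label{eq:periph}
\limsup_L|\tr S^L|/r(S)^L=m .
\end{equation}
It follows that $\mathcal F(0)=r(T_0)^{2/p}$ and, by Jensen's inequality, $\mathcal F(W)\ge r(\mathcal S(W))^{2/p}$.

Take an eigenvalue $\lambda$ of $T_0$ of maximal modulus. It may split under the perturbation, but the mean of the resulting group of eigenvalues is analytic~\cite{kato} and even in $W$. That mean is therefore $\lambda+O(W^2)$. Thus $r(\mathcal S(W))\ge|\lambda|-CW^2$, which proves (a).

Under the hypothesis of (b), Eq.~\eqref{eq:periph} gives $m^2<4$ for $T_0$, so $m=1$. Then $\mathcal T(0)=T_0\otimes\overline{T_0}$ has the simple, strictly dominant eigenvalue $|\lambda|^2$. It continues to an even analytic eigenvalue $\mu(W)$ on a complex disc. On a smaller disc, the remaining part $R$ of $\mathcal T(W)$ satisfies $\|R^n\|\le C|\mu(W)|^n\theta^n$ for some $\theta<1$. Since $|\tr R^L|\le\|R\|_2^2\|R^{L-2}\|$, we obtain
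\begin{equation}\label{eq:mu}
\tr\mathcal T(W)^L=\mu(W)^L[1+O(\theta^L)]
\end{equation}
uniformly on that disc. For real $W$ the left side is nonnegative for every $L$, so $\mu(W)>0$. Set $\beta(W)=-p^{-1}\ln[\mu(W)/\mu(0)]$.
\end{proof}

Part (a) applies at every revival of a density wave. The hypothesis in (b) says that the clean fidelity is asymptotically a pure exponential in $N$. We have not verified it at the revival times of $\ket{\mathbb Z_2}$ or $\ket{\mathbb Z_3}$. It holds at all times for $\ket\Gamma$, for which $F_0=1$, and we bound the corresponding $b(t)$ in Sec.~\ref{sec:res}.

We turn to the entanglement, which Ref.~\cite{CD} computed for $H_c$. At $W=0$ the scar $\ket\Gamma$ has bounded Schmidt rank. Any amount of disorder removes all eigenstates of this kind.

\begin{theorem}\label{thm:rank}
Let $W>0$ and $N\ge4$. With probability one, $H_c$ has a simple spectrum, and the reduced state of every eigenstate on every arc of $m\le N/2-1$ sites has the maximal rank $d_m$.
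\end{theorem}

\begin{proof}
Rotations about the $z$ axis do not change ranks, and they bring $H_c$ to the form
\begin{equation}\label{eq:pencil}
\sum_iP_{i-1}(\Omega_iX_i+\Delta_iZ_i)P_{i+1}.
\end{equation}
The real parameters $(\Omega,\Delta)$ have a probability density. It therefore suffices to prove the claim generically, that is, outside the zeros of a nonzero polynomial. Generic properties are often proved from one example, as in Ref.~\cite{KLW}. Here irreducibility will let one eigenstate of one example decide the question for all eigenstates. We denote the characteristic polynomial of Eq.~\eqref{eq:pencil} by $\chi(E)$ on the ring and by $\chi_n(E)$ on an open chain of $n$ sites, with $\chi_0=E$.

\emph{Step 1: these polynomials are irreducible over $\mathbb C(\Omega,\Delta)$.} By Gauss's lemma, a factorization would have two monic factors with polynomial coefficients. At $\Omega=0$ the roots are the energies $\epsilon_s(\Delta)$ of the allowed configurations $s$. These linear forms are distinct, because the coefficient of $\Delta_i$ is $+1$ exactly when site $i$ is excited. Each configuration thus belongs to exactly one factor.

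Let $s$ and $s'$ differ only at site $i$, and set $\Omega_j=0$ for $j\ne i$. The characteristic polynomial is then divisible by $(E-\epsilon_s)(E-\epsilon_{s'})-\Omega_i^2$. This quadratic is irreducible, since its discriminant $(\epsilon_s-\epsilon_{s'})^2+4\Omega_i^2$ is not a square. It divides one of the two factors, so $s$ and $s'$ belong to the same factor. Single flips connect all allowed configurations, so the other factor is trivial.

\emph{Step 2: on a generic open chain, the projector $P$ on an end site has no vanishing off-diagonal element in the energy basis.} We first show that the Galois group $\mathcal G_n$ of $\chi_n$ contains the alternating group on its $d_n$ roots. By Step 1, $\mathcal G_n$ is transitive.

Setting $\Omega_{n+1}=\Delta_{n+1}=0$ conserves the last spin and turns $\chi_{n+1}$ into $\chi_n\chi_{n-1}$, which has no repeated root. The Galois group of such a specialization embeds, as a permutation group, in the original group (Ref.~\cite{lang}, Ch.~VII, \S2). Starting from $\mathcal G_1=S_2$, we see that $\mathcal G_2$ contains a transposition, so $\mathcal G_2=S_3$.

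Now let $n\ge2$. In the group of $\chi_n\chi_{n-1}$, the elements that fix all roots of $\chi_{n-1}$ form a normal subgroup of $\mathcal G_n$. By induction its order is at least $d_n!/(2\,d_{n-1}!)>1$. Since $d_n\ge3$ and $d_n\ne4$, this subgroup contains the alternating group of degree $d_n$. Hence $\mathcal G_{n+1}$ contains the alternating group on a set $\Sigma$ of $d_n>d_{n+1}/2$ roots, and by conjugation on every image of $\Sigma$. These images cover all the roots, and each of them meets $\Sigma$. Alternating groups on two overlapping sets of at least three points generate the alternating group of the union, which completes the induction.

In particular, $\mathcal G_n$ is transitive on ordered pairs of distinct roots for every $n\ge1$. Let $H_n$ be the open-chain Hamiltonian, with spectral projectors $\Pi_k=\adj(E_k-H_n)/\chi_n'(E_k)$. The quantities $\tr(\Pi_kP_n\Pi_lP_n)$ with $k\ne l$ are then all conjugate. For real parameters they equal $|\bra kP_n\ket l|^2$, and their sum is positive when $\Omega_n\neq0$, because then $[H_n,P_n]\ne0$. So none of them vanishes identically, and their product is a nonzero rational function of the parameters. The other end follows by reflection.

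\emph{Step 3: one eigenstate has full rank.} Let $\Lambda=\{1,\dots,m\}$ and $\Lambda'=\{m+2,\dots,N-1\}$, so that $|\Lambda'|\ge m$. Choose $\Omega_{m+1}=\Omega_N=\Delta_N=0$ and $\Delta_{m+1}=-\varepsilon$. The spins $m+1$ and $N$ are conserved. When both are $\circ$, the Hamiltonian is
\[
H_\Lambda+H_{\Lambda'}+\varepsilon P_mP_{m+2},
\]
where $H_\Lambda$ and $H_{\Lambda'}$ are open chains, which we take generic. At $\varepsilon=0$, the other three sectors consist of the same two chains with end sites removed. By Step 1, $H_\Lambda$ generically shares no eigenvalue with its shortened versions. After multiplying $H_{\Lambda'}$ by a small positive number, the product of the two ground states is therefore a simple eigenstate of the whole ring.

Label the eigenstates of the two chains by $k,l\ge0$, with excitation energies $x_k$ and $y_l$. For small $\varepsilon$, the perturbed eigenstate has coefficients $\Psi_{00}=1$, $\Psi_{k0}=O(\varepsilon)$, $\Psi_{0l}=O(\varepsilon)$ and
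\[
\Psi_{kl}=-\varepsilon\,\frac{\bra kP_m\ket0\bra lP_{m+2}\ket0}{x_k+y_l}+O(\varepsilon^2),\qquad k,l\ge1 .
\]
Consider the minor with $0\le k,l<d_m$. Its coefficient of $\varepsilon^{d_m-1}$ is, up to a sign, a product of matrix elements times the Cauchy determinant $\det[1/(x_k+y_l)]_{1\le k,l<d_m}$. The matrix elements are nonzero by Step 2. The determinant is nonzero because both spectra are simple. So the rank on $\Lambda$ is $d_m$ for small $\varepsilon\ne0$.

\emph{Step 4: all eigenstates have full rank.} Let $q(E)$ be the $d_m\times d_m$ determinant obtained by tracing $\adj(E-H_c)$ over the complement of $\Lambda$. It is a polynomial in $E$, $\Omega$ and $\Delta$. The adjugate equals $\chi'(E)\ket E\bra E$ at a simple eigenvalue and vanishes at a degenerate one. Thus $q$ is nonzero at an eigenvalue exactly when that eigenvalue is simple and its eigenstate has rank $d_m$. By Step 3, $\chi$ does not divide $q$. Since $\chi$ is irreducible, the resultant $\prod_kq(E_k)$ is a nonzero polynomial in the parameters. There are finitely many arcs, so the theorem follows.
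\end{proof}

The R\'enyi entropy of order zero therefore takes its infinite-temperature value $\ln d_m$ in every eigenstate. An exact matrix product representation needs bond dimension at least $\sqrt{d_{\lfloor N/2\rfloor-1}}$, which is exponential in $N$. The rank does not measure the size of the Schmidt coefficients, however, and the theorem applies to the ground state too. For an instability of definite size we need the defects of the next section.

\section{Initial states with defects}\label{sec:def}

Call the pattern $\circ\bullet\bullet\circ$ on cells $j$ and $j+1$ a defect on bond $j$, and let $Q_j$ project onto it. Each of its four spins has an excited neighbor, so $[H_0,Q_j]=0$ and the other spins evolve as an open chain. This is the freezing mechanism noted in Ref.~\cite{CD}. Together with Eq.~\eqref{eq:edge}, it gives exactly solvable dynamics.

Place any number of defects on the ring, separated by at least one cell, and fill each segment between them with a state $\ket B_n$ with $B$ of rank one. We call the normalized result a defect state. Under $H_0$ each $B$ evolves into $e^{iKt}Be^{-iKt}$. Every defect state therefore revives perfectly with period $\sqrt2\,\pi$, for any $N$.

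Such states arise from single flips in the scar. Let $\ket{j;B}$ be the state with one defect, on bond $j$, and $\mathcal Z_L^{-1/2}\ket B_{L-2}$ on the other cells. Direct multiplication gives
\begin{equation}\label{eq:products}
A^{\circ\circ}A^{\bullet\circ}=-A^{\circ\bullet}A^{\circ\circ}=\frac{\tau^x+i\tau^y}{3\sqrt2},\qquad
A^{\circ\circ}A^{\circ\bullet}=\frac{\tau^x-i\tau^y}{3\sqrt2}.
\end{equation}
Hence $Q_jX_{2j}\ket\Gamma\propto\ket{j;\tau^x+i\tau^y}$ is a defect state. Its $\tau^x$ component commutes with $K$ and has zero energy. That component is created by an operator on cells $j$ and $j+1$:
\begin{equation}\label{eq:zero}
G_j=\ket{\circ\bullet\bullet\circ}\big(\bra{\circ\circ\bullet\circ}+\bra{\circ\circ\circ\bullet}\big),\qquad
\ket{\phi_j}=G_j\ket\Gamma=\tfrac{\sqrt2}{3}\ket{j;\tau^x},\qquad H_0\ket{\phi_j}=0 .
\end{equation}
The $\ket{\phi_j}$ are orthogonal to $\ket\Gamma$ and to each other, because their only pair of adjacent excitations lies on bond $j$. Their squared norm is $\frac29\mathcal Z_L^{-1}$ times the trace of the map $M\mapsto\tau^x\mathcal E^{L-2}(M)\tau^x$, namely
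\begin{equation}
g=\frac29\,\frac{1+(-3)^{2-L}-2\cdot3^{2-L}}{\mathcal Z_L}\ge\frac16,\qquad \lim_{L\to\infty}g=\frac29 .
\end{equation}

Locally, the scar and these revivals withstand any weak perturbation for a long time.

\begin{theorem}\label{thm:life}
Start from $\ket\Gamma$ or from a defect state. Perturb $H_0$ by any sum of finite-range terms, one per site, of norm at most $W\le1$. The expectation value at time $t$ of a local observable $O$ changes by at most
\begin{equation}\label{eq:life}
C\|O\|\,Wt\sqrt{1+t},
\end{equation}
where $C$ depends only on the ranges of $O$ and of the terms.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:LR}, deleting the perturbation beyond distance $vt$ from $O$ costs at most $C\|O\|Wt$. The remaining perturbation $V'$ has at most $C(1+t)$ terms.

The unperturbed state $\ket{\psi_{t'}}$ is $\ket\Gamma$ or a defect state at all times $t'$. Defect states obey clustering uniformly. Indeed, different segments are uncorrelated, while each segment has the transfer map $\mathcal E$ and, for $\|B\|=1$, squared norm at least $1/3$. Thus $\Var_{\psi_{t'}}V'\le CW^2(1+t)$.

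Subtracting the number $\langle V'\rangle_{\psi_{t'}}$ from the Hamiltonian changes only a phase. By Duhamel's formula, the perturbed state is then within $\int_0^t(\Var_{\psi_{t'}}V')^{1/2}dt'$ of $\ket{\psi_t}$, which gives the bound.
\end{proof}

This replaces the $Wt^2$ of Ref.~\cite{LCM} by $Wt^{3/2}$, without the randomness required in Ref.~\cite{CTP}. The proof uses only locality and clustering, and under these assumptions its exponent is optimal. The example below is a solvable version of the picture in which a local defect grows and erases the scar~\cite{CF}.

\begin{proposition}
There is a translation-invariant three-site Hamiltonian with a product eigenstate that has the following property. For a sequence $W\to0$, on-site perturbations of norm $W$ change a one-site occupation by at least $c$ in a time at most $CW^{-2/3}$, on arbitrarily long rings.
\end{proposition}

\begin{proof}
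Take local states $0,\mathsf a,\mathsf b$ on a ring of $\ell$ sites, and let $H_*$ be the sum of all translates of
\[
\ket{\mathsf{bb}0}\bra{\mathsf b00}+\ket{0\mathsf b0}\big(\bra{0\mathsf a0}-\bra{00\mathsf a}\big)+\text{h.c.}
\]
It annihilates $\ket{\rm vac}=\ket{0\cdots0}$. At momentum $k$, let $e_0$ be the normalized state with one $\mathsf a$, and $e_m$ the one with a single string of $m$ letters $\mathsf b$, for $1\le m<\ell$. These states span an invariant subspace. With suitable phases, $H_*$ acts on it as a hopping chain, with amplitude $\gamma=|1-e^{ik}|$ between $e_0$ and $e_1$ and amplitude $1$ on the other links.

Let $t$ be a large integer, and $\ell=C_1t$ with a fixed integer $C_1>3v+3$. Choose $k\in2\pi\mathbb Z/\ell$ with $\frac1{12}\le\gamma\sqrt t\le\frac16$. The vector
\[
e'=e_0+\gamma\sum_{j=1}^t(-1)^j(1-j/t)\,e_{2j}
\]
satisfies $\|e'-e_0\|\le\gamma\sqrt t$ and $\|H_*e'\|=\gamma/\sqrt t$. Hence $\|e^{-iH_*t'}e_0-e_0\|\le3\gamma\sqrt t\le\frac12$ for $t'\le t$.

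It follows that $f=\int_0^te^{-iH_*t'}e_0\,dt'=\sum_mf_me_m$ has $|f_0|\ge t/2$. Moreover $\|H_*f\|\le2$, and the odd components of $H_*f$ are $\gamma f_0+f_2$, $f_2+f_4$, and so on. An alternating sum of the first $j$ of them and the Cauchy--Schwarz inequality give
\[
|f_{2j}|\ge\gamma|f_0|-2\sqrt j\ge\sqrt t/48\qquad\text{for }1\le j\le t/96^2 .
\]
Therefore $\sum_mm|f_m|^2\ge ct^3$.

Now add $W\sum_x(e^{ikx}\ket{\mathsf a}\bra0_x+\text{h.c.})$. This operator has norm at most $3W\sqrt\ell$ on states with at most one $\mathsf a$. Applying Duhamel's formula twice, the evolved vacuum is $\ket{\rm vac}-iW\sqrt\ell\,f$ up to an error of norm at most $\frac32W^2\ell t^2$. The mean fraction $\nu$ of sites in state $\mathsf b$ thus obeys
\[
\sqrt\nu\ge cWt^{3/2}-CW^2t^3 .
\]
Taking $Wt^{3/2}$ to be a small constant gives a site whose $\mathsf b$ occupation is at least $c$. By Eq.~\eqref{eq:LR} with $r=\ell/3$, the same holds on every ring whose length is a multiple of $\ell$.
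\end{proof}

Appending to each site a free spin in a uniform field turns this eigenstate into an equally spaced tower with a spectrum-generating algebra. A bound linear in $t$, as reported in Ref.~\cite{mao}, therefore cannot hold uniformly over all perturbations of given range and strength.

\section{Defects created by the disorder}\label{sec:res}

We now start from $\ket\Gamma$ and evolve with the unprojected Hamiltonian $H$. A single flip can create the defect on bond $j$ only by exciting site $2j$ or site $2j+1$. By Eq.~\eqref{eq:products},
\[
Q_jV\ket\Gamma=\frac{\eta_j}{3\sqrt2}\ket{j;\tau^x+i\tau^y},\qquad
\eta_j=(h_X^{2j}-ih_Y^{2j})-(h_X^{2j+1}-ih_Y^{2j+1}).
\]
Since $\tau^y\propto[\tau^z,K]$, the state $\ket{j;\tau^y}$ lies in the range of $H_0$ and is orthogonal to $\ket{\phi_j}$. Hence
\begin{equation}\label{eq:coupling}
\bra{\phi_j}V\ket\Gamma=g\,\eta_j/2 .
\end{equation}
On every bond, the scar is coupled at first order to a state of exactly its own energy. The coupling vanishes for uniform fields, but not for random ones. The variables $|\eta_j|^2/W^2$ are independent, lie in $[0,2]$ and have mean $1/3$.

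A first consequence concerns the coefficient in Eq.~\eqref{eq:gauss}. Because Eq.~\eqref{eq:mu} holds on a complex disc, $b(t)$ can be read off from the $W^2$ coefficient of $\E F_W$ as $N\to\infty$. To second order, $1-F_W(t)$ is the variance in $\ket\Gamma$ of $\int_0^te^{iH_0t'}Ve^{-iH_0t'}dt'$. Each of the $3N$ fields contributes at most $W^2t^2/12$ to its average. Projecting onto the $\ket{\phi_j}$ bounds the variance from below by $\frac14gt^2\sum_j|\eta_j|^2$. Therefore, for every $t$,
\begin{equation}\label{eq:b}
\frac{t^2}{108}\le b(t)\le\frac{t^2}{4}.
\end{equation}
The golden rule would give a coefficient linear in $t$. Whether it applies to scars was raised in Ref.~\cite{LCM}, and for this fidelity it does not.

The resonance also has consequences beyond perturbation theory. Call an arc $J$ of $n$ consecutive bonds \emph{active} if $\sum_{j\in J}|\eta_j|^2\ge nW^2/6$. By Hoeffding's inequality, a given arc is active with probability at least $1-e^{-n/72}$, and
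\begin{equation}\label{eq:event}
\sum_{j=1}^L|\eta_j|^2\ge LW^2/4
\end{equation}
holds with probability at least $1-e^{-N/576}$. These events depend only on the ratios $h/W$, so one draw of the disorder serves for all $W$.

\begin{theorem}\label{thm:res}
Let $0<W\le1$ and assume Eq.~\eqref{eq:event}. There are absolute constants $c,C>0$ such that:

(a) For the initial state $\ket\Gamma$, and whenever $NW^2t^2\le c$,
\[
\frac{NW^2t^2}{1152}\le1-F_W(t)\le CNW^2t^2 .
\]

(b) Every normalized eigenstate $\ket E$ of $H$ satisfies
\[
|\braket{E|\Gamma}|^2\le\min\big\{1-c,\;C(NW^{2/3})^{-1/4}\big\}.
\]

(c) Let $J$ be an active arc of $n$ bonds with $CW^{-2/3}\le n\le L/4$. Let $I$ consist of its $n+1$ cells and $n$ more cells on each side. For every density matrix $\omega$ that commutes with $H$, the reduced states of $\omega$ and $\ket\Gamma$ on $I$ are at trace distance at least $c$.
\end{theorem}

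The proof rests on a lower bound for the production of defects. Let $Q_J=1-\prod_{j\in J}(1-Q_j)$ be the projector onto states with at least one defect in $J$. Note that $Q_J\ket\Gamma=0$.

\begin{lemma}
Let $J$ be an active arc of $n$ bonds, possibly the whole ring. Let $V'$ be the sum of the $V_i$ over at most $4n$ cells, including those of $J$. There is an absolute constant $\sigma_0>0$ such that
\begin{equation}\label{eq:lemma}
\big\|Q_Je^{-i(H_0+V')t}\ket\Gamma\big\|\ge\sigma/24\qquad\text{whenever }\sigma:=Wt\sqrt n\le\sigma_0 .
\end{equation}
\end{lemma}

\begin{proof}
Subtract from each $V_i$ its mean in $\ket\Gamma$. This changes only a phase, and it does not affect Eq.~\eqref{eq:coupling}. Let $\ket{\psi_t}$ be the evolved state. Duhamel's formula and clustering give
\begin{equation}\label{eq:near}
\|\psi_t-\Gamma\|\le t\,\|V'\Gamma\|\le C\sigma .
\end{equation}
Set $\ket\phi=\sum_{j\in J}\eta_j\ket{\phi_j}$ and $\rho^2=\sum_{j\in J}|\eta_j|^2$. Then $H_0\ket\phi=0$, $\|\phi\|^2=g\rho^2$ and $\bra\phi V'\ket\Gamma=g\rho^2/2$.

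We claim that $\|V'\phi\|\le CW^2n$. Its square is a sum of terms $\overline{\eta_j}\eta_{j'}\langle G_j^\dagger V_iV_{i'}G_{j'}\rangle_\Gamma$, in which each of the four local operators has zero mean. Let $r$ be the largest distance, in cells, from one of the four to the nearest of the other three. By Eq.~\eqref{eq:cluster}, the term is at most $CW^43^{-r}$. Each operator has another within distance $r$, so there are at most $Cn^2(r+1)^2$ terms with a given $r$. Summing over $r$ proves the claim.

Since $H_0\ket\phi=0$,
\[
i\frac{d}{dt}\braket{\phi|\psi_t}=\frac{g\rho^2}{2}+\braket{V'\phi|\psi_t-\Gamma}.
\]
The last term is at most $CW^2n\sigma$ in modulus, whereas $g\rho^2\ge W^2n/36$. For small enough $\sigma_0$, integration from $\braket{\phi|\Gamma}=0$ gives $|\braket{\phi|\psi_t}|\ge g\rho^2t/4$. Finally $Q_J\ket\phi=\ket\phi$, so $\|Q_J\psi_t\|\ge\sqrt g\,\rho t/4\ge\sigma/24$.
\end{proof}

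\begin{proof}[Proof of Theorem~\ref{thm:res}]
Write $\ket{\psi_t}=e^{-iHt}\ket\Gamma$ and $\kappa=\sigma_0^2/576$.

\emph{Part (a).} By Eq.~\eqref{eq:event} the whole ring is active. Taking it as $J$, we have $1-F_W\ge\|Q_J\psi_t\|^2$, and the lemma gives the lower bound. The upper bound follows from Eq.~\eqref{eq:near}.

\emph{First bound in (b).} Keep $J$ equal to the ring, and let $\delta=(1-|\braket{E|\Gamma}|^2)^{1/2}$ be the trace distance between $\ket E$ and $\ket\Gamma$. Then $\bra EQ_J\ket E\le\delta$. At the time when $\sigma=\sigma_0$, the lemma gives
\[
\bra EQ_J\ket E=\bra EQ_J(t)\ket E\ge\kappa-\delta .
\]
Hence $\delta\ge\kappa/2$.

\emph{Part (c).} Let $n\ge C_0W^{-2/3}$ and $t_*=\sigma_0/(W\sqrt n)$. If $C_0$ is large, then $n$ is large and $vt_*\le n/2$. Let $V_I$ be the disorder on $I$, and let $\widetilde Q$ be $Q_J$ evolved for a time $t_*$ with only the terms of $H$ contained in $I$. By Eq.~\eqref{eq:LR}, $\widetilde Q$ is within $\epsilon=Cne^{-n/2}$ of the evolution of $Q_J$ under $H$, and also of its evolution under $H_0+V_I$.

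The lemma thus gives $\langle\widetilde Q\rangle_\Gamma\ge\kappa-\epsilon$. Both $Q_J$ and $\widetilde Q$ are projectors supported in $I$. If $\delta$ is the trace distance on $I$, the stationarity of $\omega$ implies
\[
\delta\ge\tr\omega Q_J=\tr\omega Q_J(t_*)\ge\tr\omega\widetilde Q-\epsilon\ge\kappa-\delta-2\epsilon .
\]
For large $C_0$ we have $\epsilon\le\kappa/4$, and so $\delta\ge\kappa/4$.

\emph{Second bound in (b).} Take $n=\lceil C_0W^{-2/3}\rceil$ and $t_*$ as above. Divide the bonds into $M=\lfloor L/n\rfloor$ arcs of length $n$ and a remainder. If $M<60$, the claim holds by enlarging $C$. Otherwise, let $M'$ of the arcs be active. Equation~\eqref{eq:event} gives $M/4\le2(M'+1)+M/6$, and hence $M'\ge M/40$.

Let $\mathcal N$ be the sum of $Q_J$ over the active arcs, and let $t\le t_*$. For each such arc, the lemma and Eq.~\eqref{eq:LR} give
\[
\|Q_J\psi_t\|\ge\sigma/24-CWte^{-n/2}\ge\sigma/48 .
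\]
Thus $\langle\mathcal N\rangle_{\psi_t}\ge cM\sigma^2$.

Next take two arcs at least $kn$ cells apart, with $k\ge3$. Truncate the evolution of each projector at distance $kn/3$, at a cost of at most $Cne^{-kn/6}$, and apply Eq.~\eqref{eq:cluster}. Their covariance in $\ket{\psi_t}$ is then at most $Ce^{-ck}$. Summing over pairs gives $\Var_{\psi_t}\mathcal N\le CM$. Since $\mathcal N\ket\Gamma=0$, Chebyshev's inequality yields
\[
F_W(t)\le\frac{\Var_{\psi_t}\mathcal N}{\langle\mathcal N\rangle_{\psi_t}^2}\le\frac{C}{M\sigma^4}.
\]
Averaging $e^{-i(H-E)t}\ket\Gamma$ over time preserves its component along $\ket E$. Therefore
\[
|\braket{E|\Gamma}|^2\le\Big\|\frac1{t_*}\int_0^{t_*}e^{-i(H-E)t}\ket\Gamma\,dt\Big\|^2
\le\frac2{t_*}\int_0^{t_*}\sqrt{F_W(t)}\,dt
\le\frac2{\sigma_0}\int_0^\infty\min\Big\{1,\frac{C}{\sqrt M\sigma^2}\Big\}d\sigma .
\]
The right side is at most $CM^{-1/4}$, and $M\ge cNW^{2/3}$.
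\end{proof}

These bounds exclude a scar that is merely deformed by the disorder. Suppose that $\ket\Gamma$ were dressed by the exponential of a finite-range generator with terms of size $O(W)$. Its overlap with $\ket\Gamma$ would be $1-O(NW^2)$, and on an arc of length $W^{-2/3}$ it would differ from $\ket\Gamma$ by $O(W^{1/3})$.

Theorem~\ref{thm:res} shows instead that no eigenstate tends to $\ket\Gamma$ as $W\to0$, even at fixed $N$. All overlaps tend to zero once $W\gg N^{-3/2}$, far below the perturbative scale $N^{-1/2}$. On an active arc of length $CW^{-2/3}$, the difference from the scar is of order one. This last statement covers every eigenstate and the long-time average of every initial state.

\section{Conclusion}\label{sec:con}

We have proved forms of the contrast observed in Ref.~\cite{CD} that hold on arbitrarily long rings. Weak disorder lowers the fidelity per site at a revival by at most $O(W^2)$, and local properties of the exact scar last for a time of order at least $W^{-2/3}$. The eigenstates have no such stability. Projected disorder gives all of them maximal Schmidt rank, and unprojected disorder leaves none of them close to the exact scar. The second effect links the two parts of Ref.~\cite{CD}: the frozen defects that sustain oscillations are also the channel through which the scar decays.

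Several questions remain. We have not proved thermalization or a volume law for the von Neumann entropy. Theorem~\ref{thm:res} concerns the exact scar and not the approximate tower that overlaps with $\ket{\mathbb Z_2}$. It also relies on blockade violations costing no energy, so it does not extend to $H_c$ or to a Rydberg array with a large interaction energy. For density waves, the two-sided Gaussian law still depends on the stated property of the clean chain. Finally, the exponent $2/3$ is optimal among general chains, but the true lifetime of local observables in the PXP chain may be longer.

\end{document}
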